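\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\def\Pf{{\rm Pf}}
\def\artanh{\mathop{\rm artanh}}

\begin{document}
\title[Full discretizations of the reduced Ostrovsky and DP equations]
{Integrable full discretizations of the reduced Ostrovsky and Degasperis--Procesi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We discretize the reduced Ostrovsky equation in both space and time while keeping it integrable. The result is a single rational equation for six neighbouring points of a moving mesh. It is second-order accurate, it has a $3\times3$ Lax pair and pfaffian $N$-soliton solutions, and it yields a discrete Tzitzeica system. As the time step tends to zero, both semi-discretizations of Feng, Maruno and Ohta (J. Phys. A {\bf 48} 135203) are recovered. Exchanging the roles of space and time in the construction gives an integrable full discretization of the Degasperis--Procesi equation, again with a Lax pair and $N$-soliton solutions.
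\end{abstract}

\section{Introduction}
The subject of this paper is the discretization, in space and in time, of the reduced Ostrovsky equation
\begin{equation}\label{RO}
\partial_x(\partial_t+u\partial_x)u=3u .
\end{equation}
It describes long waves in a rotating ocean \cite{Ostrovsky} and high-frequency waves in a relaxing medium \cite{Vakhnenko}, and it has $N$-loop soliton solutions \cite{MPV}. Its $x$-derivative can be written as
\begin{equation}\label{SW}
m_t+um_x+3mu_x=0,\qquad m=1-u_{xx},
\end{equation}
which is the short wave limit \cite{HW} of the Degasperis--Procesi (DP) equation \cite{DP}
\begin{equation}\label{DPeq}
m_t+um_x+3mu_x=0,\qquad m=u-u_{xx}.
\end{equation}
Solutions of (\ref{DPeq}) on the background $u=1$ give those of the DP equation with linear dispersion by a Galilean transformation and a scaling. A reciprocal transformation links (\ref{RO}) to the Tzitzeica equation, and the solitons of (\ref{RO}) and (\ref{DPeq}) can be written with pfaffians \cite{FMO12,FMO13}.

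Feng, Maruno and Ohta \cite{FMO15} discretized the space variable of (\ref{RO}). On a mesh $x_l(s)$ with intervals $\delta_l=x_{l+1}-x_l$ and velocities $u_l$, their system is
\begin{equation}\label{semi}
\fl \frac{d}{ds}(u_{l+1}-u_l)=\frac32\delta_l(u_l+u_{l+1})-\frac14\delta_l(\delta_l^2-4b^2),\qquad
\frac{d\delta_l}{ds}=u_{l+1}-u_l .
\end{equation}
They also gave a companion system for (\ref{SW}). They left three problems open: a fully discrete version of (\ref{RO}), a discrete Tzitzeica equation attached to it, and a discretization of the DP equation. Later they semi-discretized the DP equation \cite{FMO17DP} and a two-component extension of (\ref{RO}) \cite{FMO17two}. Time is continuous in all these works. Integrable full discretizations with a moving mesh have recently been found for the multi-component short pulse equation \cite{HTMOF}, the Camassa--Holm equation \cite{TMO} and its two-component version \cite{2CH}. We know of none for (\ref{RO}) or (\ref{DPeq}), whose spectral problems are of third order.

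Our starting point is the discrete BKP equation of Miwa \cite{Miwa}, with its pfaffian solutions \cite{TH} and its linear problem, the discrete Moutard equation \cite{NS}. Two-dimensional reductions of it are studied in \cite{KS,KNW,FN}; in \cite{KS} the eigenfunction is required to be periodic up to a rotation or scaling, an idea we also use. The reduction below leads to a spectral problem of the discrete Sawada--Kotera type \cite{TH,AP11}. Adler and Postnikov \cite{AP14} showed that Darboux transformations of such problems give lattice equations of first order in one variable and higher order in the other, and Adler \cite{Adler16} found M\"obius invariant forms of the associated differential-difference equations. The lattice equation of section 2 is of this kind, and we claim no novelty for the underlying Darboux transformation.

Our aim is to construct integrable full discretizations of (\ref{RO}), (\ref{SW}) and (\ref{DPeq}). The new step is to take the mesh point $x$, or $e^x$, to be a Moutard eigenfunction, and to tune the reduction so that the closed equation for this eigenfunction approximates the given wave equation. Section 2 derives that closed equation with its solutions and Lax pair. Section 3 treats (\ref{RO}), (\ref{SW}) and the Tzitzeica equation, and section 4 treats the DP equation. Section 5 lists what remains open.

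\section{A six-point equation from the discrete BKP equation}
Let $X_j$ be a field on a two-dimensional lattice. The index $j$ labels one direction, and a hat denotes the unit shift in the other. Given an invertible affine map $\sigma$ and a constant $\mu\ne0$, we study the equation
\begin{equation}\label{six}
\frac{\sigma(\hat X_{j-1})-X_{j+1}}{\hat X_{j+1}-\sigma(X_{j-1})}\;
\frac{\hat X_{j+1}-X_j}{\hat X_j-X_{j+1}}\;
\frac{\hat X_j-X_{j-1}}{\hat X_{j-1}-X_j}=\mu .
\end{equation}
In statements about explicit solutions, this equation and its special cases are read with denominators cleared.

\subsection{Bilinear equation and its reduction}
Write $[z,w]=(z-w)/(z+w)$. Take parameters $z_{2i-1}=p_i$, $z_{2i}=q_i$ for $1\le i\le N$, and let $\tau=\Pf(1,2,\dots,2N)$ be the pfaffian with elements
\[
(i,j)=c_{i,j}+[z_i,z_j]\varphi_i\varphi_j .
\]
Here $c_{2i-1,2i}=-c_{2i,2i-1}=1$, and the other $c_{i,j}$ vanish. Expanding in the $c_{i,j}$ and using Schur's formula $\Pf([z_i,z_j])=\prod_{i<j}[z_i,z_j]$, we get
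\begin{equation}\label{tau}
\fl \tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{i\in S}E_i\prod_{i,j\in S,\ i<j}B_{ij},\qquad
B_{ij}=[p_i,p_j][p_i,q_j][q_i,p_j][q_i,q_j],
\end{equation}
where $E_i=[p_i,q_i]\varphi_{2i-1}\varphi_{2i}$. Define a shift $T_k$ and a derivation $\partial$ on functions of the $E_i$ by
\begin{equation}\label{shift}
T_kE_i=\frac{(1+kp_i)(1+kq_i)}{(1-kp_i)(1-kq_i)}E_i,\qquad
\partial E_i=\Bigl(\frac1{p_i}+\frac1{q_i}\Bigr)E_i .
\end{equation}
Fix nonzero $k_1,k_2,k_3$ with distinct squares, and put $\epsilon_{ij}=[k_i,k_j]$. We regard $T_{k_1}^{n_1}T_{k_2}^{n_2}T_{k_3}^{n_3}\tau$ as a function on ${\mathbb Z}^3$ and indicate unit shifts by subscripts in parentheses. All parameters are assumed to keep these expressions finite.

The first two lemmas are known \cite{Miwa,TH,NS}. We prove them to fix the normalization.

\begin{lemma}\label{Lmiwa}
The pfaffian $\tau$ satisfies the discrete BKP equation
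\begin{equation}\label{miwa}
\epsilon_{12}\epsilon_{13}\epsilon_{23}\,\tau\tau_{(123)}
=\epsilon_{12}\tau_{(12)}\tau_{(3)}-\epsilon_{13}\tau_{(13)}\tau_{(2)}+\epsilon_{23}\tau_{(23)}\tau_{(1)} .
\end{equation}
\end{lemma}
\begin{proof}
Introduce a fourth parameter $k_4$ and put $w_r=-1/k_r$. Adjoin letters $d_1,\dots,d_4$ with $(i,d_r)=[z_i,w_r]\varphi_i$ and $(d_r,d_{r'})=[w_r,w_{r'}]=-\epsilon_{rr'}$. The product $[p_i,w_r][q_i,w_r]$ is the multiplier of $T_{k_r}$ in (\ref{shift}). Hence the expansion that gave (\ref{tau}) also gives
\[
\fl \Pf(\bullet,d_r,d_{r'})=-\epsilon_{rr'}\tau_{(rr')},\qquad
\Pf(\bullet,d_1,d_2,d_3,d_4)=\tau_{(1234)}\prod_{r<r'}\epsilon_{rr'},
\]
where $\bullet$ stands for $1,\dots,2N$. Insert these in the pfaffian identity \cite{Hirota}
\begin{eqnarray*}
\fl \Pf(\bullet)\Pf(\bullet,d_1,d_2,d_3,d_4)=\Pf(\bullet,d_1,d_2)\Pf(\bullet,d_3,d_4)\\
-\Pf(\bullet,d_1,d_3)\Pf(\bullet,d_2,d_4)+\Pf(\bullet,d_1,d_4)\Pf(\bullet,d_2,d_3).
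\end{eqnarray*}
As $k_4\to0$, $T_{k_4}$ becomes the identity and $\epsilon_{r4}\to1$, which gives (\ref{miwa}).
\end{proof}

\begin{lemma}\label{Lmoutard}
Each of the functions
\begin{equation}\label{XX}
\fl X^{\rm I}=\prod_{r=1}^3\Bigl(\frac{\zeta+k_r}{\zeta-k_r}\Bigr)^{n_r}\frac{T_{-\zeta}\tau}{\tau},\qquad
X^{\rm II}=2\sum_{r=1}^3k_rn_r-2\,\partial\ln\tau
\end{equation}
satisfies, for $i\ne j$, the discrete Moutard equation
\begin{equation}\label{moutard}
X_{(ij)}-X=\frac{\tau_{(i)}\tau_{(j)}}{\epsilon_{ij}\,\tau\tau_{(ij)}}\,(X_{(i)}-X_{(j)}).
\end{equation}
\end{lemma}
\begin{proof}
Apply (\ref{miwa}) to the parameters $(k_i,k_j,-\zeta)$ and divide by $\epsilon_{ij}\tau\tau_{(ij)}$. Since $[k_r,-\zeta]=-(\zeta+k_r)/(\zeta-k_r)$, the result is (\ref{moutard}) for $X^{\rm I}$. As $\zeta\to\infty$ we have $T_{-\zeta}\tau=\tau-2\zeta^{-1}\partial\tau+O(\zeta^{-2})$, so $X^{\rm I}=1+\zeta^{-1}X^{\rm II}+O(\zeta^{-2})$. The coefficient of $\zeta^{-1}$ gives the claim for $X^{\rm II}$.
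\end{proof}

We now impose the reduction $T_{k_2}^2T_{k_3}E_i=E_i$. Put
\begin{equation}\label{consts}
\fl \beta=-k_2^2-2k_2k_3,\qquad \gamma=-\frac{2k_2+k_3}{k_2^2k_3},\qquad
\Lambda(\zeta)=\Bigl(\frac{\zeta+k_2}{\zeta-k_2}\Bigr)^2\frac{\zeta+k_3}{\zeta-k_3},
\end{equation}
and $G(z)=(1+k_2z)^2(1+k_3z)=1-\beta z^2+k_2^2k_3(z^3-\gamma z)$. The reduction says that $G(p)G(q)=G(-p)G(-q)$ for $(p,q)=(p_i,q_i)$. We have
\[
\fl G(p)G(q)-G(-p)G(-q)=2k_2^2k_3(p+q)\bigl[p^2-pq+q^2-\beta p^2q^2-\gamma(1-\beta pq)\bigr],
\]
so the reduction holds if
\begin{equation}\label{curve}
p_i^2-p_iq_i+q_i^2-\beta p_i^2q_i^2=\gamma(1-\beta p_iq_i),\qquad 1\le i\le N .
\end{equation}

\begin{theorem}\label{Tsol}
Assume (\ref{curve}). Put $n_3=0$ and $n_2=j$, and let the hat be the shift of $n_1$. Wherever $\tau\neq0$, the functions (\ref{XX}) solve (\ref{six}) with $\mu=\Lambda(k_1)$ and
\[
\fl \sigma(X)=\Lambda(\zeta)X\quad\mbox{for }X^{\rm I},\qquad\quad
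\sigma(X)=X+2(2k_2+k_3)\quad\mbox{for }X^{\rm II}.
\]
\end{theorem}
\begin{proof}
The shift $(n_2,n_3)\to(n_2+2,n_3+1)$ fixes $\tau$ and sends $X$ to $\sigma(X)$. Thus the shift of $n_3$ sends $\tau_{j+1}$ to $\tau_{j-1}$ and $X_{j+1}$ to $\sigma(X_{j-1})$. Equation (\ref{moutard}), taken in the $(1,2)$-plane at $j$ and in the $(1,3)$-plane at $j+1$, becomes
\begin{eqnarray}
\hat X_{j+1}-X_j=\frac{\hat\tau_j\tau_{j+1}}{\epsilon_{12}\,\tau_j\hat\tau_{j+1}}\,(\hat X_j-X_{j+1}),\label{m12}\\
\sigma(\hat X_{j-1})-X_{j+1}=\frac{\hat\tau_{j+1}\tau_{j-1}}{\epsilon_{13}\,\tau_{j+1}\hat\tau_{j-1}}\,(\hat X_{j+1}-\sigma(X_{j-1})).\label{m13}
\end{eqnarray}
Multiply (\ref{m13}) by (\ref{m12}) at $j$ and by (\ref{m12}) at $j-1$. All $\tau$-functions cancel, and the remaining constant is $\epsilon_{12}^{-2}\epsilon_{13}^{-1}=\Lambda(k_1)$.
\end{proof}

\subsection{Lax pair}
No $\tau$-function is assumed in this subsection. For sequences $W_j$, $\hat W_j$ and $H_j$ with $H_j\ne0,\mu$, consider the linear system
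\begin{equation}\label{lax}
\Psi_{j+1}=L_j\Psi_j,\qquad \hat\Psi_j=M_j\Psi_j,\qquad \Psi_j=(\psi_{j-1},\psi_j,\psi_{j+1})^{\rm T},
\end{equation}
where $\lambda$ is a spectral parameter and
\begin{eqnarray*}
\fl L_j=\left(\begin{array}{ccc}0&1&0\\0&0&1\\ \lambda&\lambda W_j&-W_j\end{array}\right),\\
\fl M_j=\left(\begin{array}{ccc}-H_{j-1}&1&0\\0&-H_j&1\\ \lambda H_{j-1}H_j&0&-\mu\end{array}\right)^{-1}
\left(\begin{array}{ccc}1&-H_{j-1}&0\\0&1&-H_j\\ -\lambda\mu&0&H_{j-1}H_j\end{array}\right).
\end{eqnarray*}
Note that $\det L_j=\lambda$ and $\det M_j=(1-\lambda\mu)/(\lambda-\mu)$. The compatibility condition is
\begin{equation}\label{zc}
\hat L_jM_j=M_{j+1}L_j\qquad\mbox{identically in }\lambda .
\end{equation}
To analyse it we use the equation
\begin{equation}\label{mou}
\hat f_{j+1}-f_j=H_j(\hat f_j-f_{j+1}),
\end{equation}
and the notation
\[
\fl R_j(f,g)=H_{j-1}(\hat g_{j-1}-f_{j+1})-\frac{\mu}{H_j}(\hat f_{j+1}-g_{j-1}),\qquad
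\Pi_j=H_{j-1}H_jH_{j+1}.
\]
The three rows of $\hat\Psi_j=M_j\Psi_j$ say that $\psi$ satisfies (\ref{mou}) at $j-1$ and at $j$, and that $R_j(\psi,\lambda\psi)=0$.

\begin{lemma}\label{Lid}
If $f$ and $g$ satisfy (\ref{mou}) at $j-1$, $j$ and $j+1$, then
\begin{eqnarray}
\fl H_{j+1}(R_{j+1}-H_jR_j)=H_{j+1}(\mu-H_j)(f_{j+2}-g_{j-1})-(\Pi_j-\mu)(g_j-f_{j+1}),\label{id1}\\
\fl H_jR_j-H_{j-1}H_{j+1}R_{j+1}=H_{j-1}(\mu-H_j)(\hat f_{j+2}-\hat g_{j-1})-(\Pi_j-\mu)(\hat g_j-\hat f_{j+1}).\label{id2}
\end{eqnarray}
\end{lemma}
\begin{proof}
Eliminating $\hat g_{j-1}$ and $\hat f_{j+1}$ by (\ref{mou}) gives
\[
\fl R_j=\hat g_j-\mu\hat f_j+(\mu-H_{j-1})f_{j+1}-\frac{\mu}{H_j}f_j+H_{j-1}g_j+\Bigl(\frac{\mu}{H_j}-1\Bigr)g_{j-1}.
\]
By (\ref{mou}) again, the hatted terms of $R_{j+1}-H_jR_j$ add up to $(g_j-H_jg_{j+1})-\mu(f_j-H_jf_{j+1})$. The terms in $f_j$ and $g_{j+1}$ then cancel, and what remains is (\ref{id1}).

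Now exchange hatted and unhatted $f,g$, and replace $H,\mu$ by $1/H,1/\mu$. This preserves (\ref{mou}) and multiplies $R_j$ by $H_j/(\mu H_{j-1})$. The image of (\ref{id1}), multiplied by $-\mu\Pi_j$, is (\ref{id2}).
\end{proof}

\begin{lemma}\label{Lzc}
Condition (\ref{zc}) is equivalent to
\begin{equation}\label{C}
H_{j+1}(\mu-H_j)W_j=\Pi_j-\mu=H_{j-1}(\mu-H_j)\hat W_j .
\end{equation}
\end{lemma}
\begin{proof}
Take $\lambda\neq\mu^{\pm1}$ and an arbitrary vector $\Psi_j$. Define $\psi_{j+2}$ by $\Psi_{j+1}=L_j\Psi_j$, that is,
\begin{equation}\label{scalar}
\psi_{j+2}-\lambda\psi_{j-1}=W_j(\lambda\psi_j-\psi_{j+1}).
\end{equation}
Put $\hat\Psi_j=M_j\Psi_j$, and define $\hat\psi_{j+2}$ by (\ref{mou}) at $j+1$. Lemma \ref{Lid} applies to $(f,g)=(\psi,\lambda\psi)$, with $R_j=0$.

The equality $\hat\Psi_{j+1}=M_{j+1}\Psi_{j+1}$ holds if and only if $R_{j+1}=0$. By (\ref{id1}) and (\ref{scalar}), this is true for all $\Psi_j$ exactly when the first equality in (\ref{C}) holds. In that case (\ref{id2}) shows that $\hat\Psi_{j+1}=\hat L_j\hat\Psi_j$ for all $\Psi_j$ exactly when the second equality holds; here we use that $M_j$ is invertible. So (\ref{C}) implies (\ref{zc}).

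Conversely, assume (\ref{zc}). The vector $\hat L_j\hat\Psi_j=M_{j+1}\Psi_{j+1}$ has first components $\hat\psi_j,\hat\psi_{j+1}$, and its last component obeys (\ref{mou}) at $j+1$. It therefore equals $\hat\Psi_{j+1}$, and both equalities in (\ref{C}) follow.
\end{proof}

\begin{theorem}\label{Tlax}
Let
\begin{equation}\label{HW}
H_j=\frac{\hat X_{j+1}-X_j}{\hat X_j-X_{j+1}},\qquad
W_j=\frac{X_{j+2}-\sigma(X_{j-1})}{\sigma(X_j)-X_{j+1}}
\end{equation}
be well defined, with $H_j\ne0,\mu$. Then (\ref{six}) implies (\ref{zc}). Conversely, (\ref{zc}) implies (\ref{six}) wherever $H_{j-1}H_{j+1}\ne1$.
\end{theorem}
\begin{proof}
Both $X$ and the constants satisfy (\ref{mou}), hence so does $\sigma(X)$. Equation (\ref{six}) is $R_j(X,\sigma(X))=0$. Apply lemma \ref{Lid} to $(f,g)=(X,\sigma(X))$. By the definition of $W_j$, conditions (\ref{C}) become
\[
R_{j+1}=H_jR_j,\qquad H_jR_j=H_{j-1}H_{j+1}R_{j+1}.
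\]
They hold if $R_j=R_{j+1}=0$, and they imply $(H_{j-1}H_{j+1}-1)R_j=0$. Lemma \ref{Lzc} completes the proof.
\end{proof}

\begin{remark}\rm
If $H$ and $W$ are periodic in one lattice direction, (\ref{zc}) shows that the product of the Lax matrices over a period evolves by conjugation in the other direction. Its characteristic polynomial therefore generates conserved quantities. This applies to the spatially periodic problems of sections 3 and 4.
\end{remark}

\section{Integrable full discretization of the reduced Ostrovsky equation (\ref{RO})}
From now on $l$ and $n$ are the space and time indices. The Lagrangian coordinates are $y=2lb$ and $s=t=2na$, with $a,b>0$. For a smooth function $x(y,s)$ with $x_y\neq0$ and $u=x_s$, we have
\begin{equation}\label{hodo}
\partial_y=x_y\partial_x,\qquad \partial_s=\partial_t+u\partial_x .
\end{equation}
In these coordinates (\ref{RO}) reads $x_{yss}=3x_sx_y$.

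\subsection{Fully discrete analogue of the reduced Ostrovsky equation (\ref{RO})}
The equation $x_{yss}=3x_sx_y$ is of second order in time, so we take $j=n$ and let the hat be the shift of $l$. Assume $ab<1$ and choose
\begin{equation}\label{parRO}
k_1=b,\qquad k_2=\frac1a,\qquad k_3=-\frac{\theta}{2a},\qquad \theta=1+a^2\beta,\qquad \beta=b^2 .
\end{equation}
This value of $\beta$ agrees with (\ref{consts}). We find
\begin{equation}\label{muRO}
\gamma=\frac{a^2(4-\theta)}{\theta},\qquad
\mu=\Lambda(b)=-\Bigl(\frac{1+ab}{1-ab}\Bigr)^2\frac{\theta-2ab}{\theta+2ab}=-1 .
\end{equation}
Following the form of $X^{\rm II}$, we put $X=x_l^n+2n/a$ and $\sigma(X)=X+(4-\theta)/a$. Then (\ref{six}) becomes
\begin{equation}\label{dRO}
\fl \frac{2+a(x_{l+1}^{n+1}-x_l^n)}{2-a(x_{l+1}^n-x_l^{n+1})}\;
\frac{2+a(x_{l+1}^n-x_l^{n-1})}{2-a(x_{l+1}^{n-1}-x_l^n)}\;
\frac{\theta-a(x_{l+1}^{n-1}-x_l^{n+1})}{\theta+a(x_{l+1}^{n+1}-x_l^{n-1})}=1,
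\end{equation}
and (\ref{HW}) gives $H=-K_l^n$ and $W=W_l^n$, where
\begin{equation}\label{KW}
\fl K_l^n=\frac{2+a(x_{l+1}^{n+1}-x_l^n)}{2-a(x_{l+1}^n-x_l^{n+1})},\qquad
W_l^n=\frac{2+\theta+a(x_l^{n+2}-x_l^{n-1})}{2-\theta-a(x_l^{n+1}-x_l^n)} .
\end{equation}

To compare (\ref{dRO}) with (\ref{semi}), introduce the mesh intervals and velocities
\begin{equation}\label{du}
\delta_l^n=x_{l+1}^n-x_l^n,\qquad u_l^n=\frac{x_l^{n+1}-x_l^n}{2a}.
\end{equation}
At fixed $l$ we abbreviate
\begin{eqnarray*}
\fl v^n=u_l^n+u_{l+1}^n,\qquad d^n=\frac{\delta_l^n+\delta_l^{n+1}}2,\qquad \bar\delta=\frac{\delta_l^{n-1}+\delta_l^{n+1}}2,\\
\fl V=v^n+v^{n-1},\qquad Y=d^nv^{n-1}+d^{n-1}v^n .
\end{eqnarray*}
Then
\begin{eqnarray*}
x_{l+1}^{n+1}-x_l^n=d^n+av^n,\qquad & x_{l+1}^n-x_l^{n+1}=d^n-av^n,\\
x_{l+1}^{n+1}-x_l^{n-1}=\bar\delta+aV,\qquad & x_{l+1}^{n-1}-x_l^{n+1}=\bar\delta-aV .
\end{eqnarray*}
The numerator of (\ref{dRO}) is therefore
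\[
(2+a^2v^n+ad^n)(2+a^2v^{n-1}+ad^{n-1})(\theta+a^2V-a\bar\delta)={\cal E}+{\cal O},
\]
where ${\cal E}$ and ${\cal O}$ are its even and odd parts in $(d^n,d^{n-1},\bar\delta)$. The denominator is ${\cal E}-{\cal O}$, so (\ref{dRO}) says ${\cal O}=0$. Using $d^n+d^{n-1}=\bar\delta+\delta_l^n$, we obtain
\begin{eqnarray}
\fl {\cal O}=a(\theta+a^2V)\bigl(2\bar\delta+2\delta_l^n+a^2Y\bigr)
-a\bar\delta\bigl(4+2a^2V+a^2d^nd^{n-1}+a^4v^nv^{n-1}\bigr)\nonumber\\
=4a^3\Bigl(F_l^n-\frac{\delta_l^{n+1}-2\delta_l^n+\delta_l^{n-1}}{4a^2}\Bigr),\label{odd}
\end{eqnarray}
where
\begin{equation}\label{F}
\fl F_l^n=\frac14\Bigl[Y+2V\delta_l^n+2\beta(\bar\delta+\delta_l^n)-\bar\delta d^nd^{n-1}\Bigr]
+\frac{a^2}4\Bigl[(\beta+V)Y-\bar\delta v^nv^{n-1}\Bigr].
\end{equation}
We can now state the main result.

\begin{theorem}\label{TRO}
Through (\ref{du}), equation (\ref{dRO}) is equivalent to the system
\begin{equation}\label{dRO2}
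\left\{\begin{array}{l}
\displaystyle\frac{(u_{l+1}^n-u_l^n)-(u_{l+1}^{n-1}-u_l^{n-1})}{2a}=F_l^n,\\[8pt]
\displaystyle\frac{\delta_l^{n+1}-\delta_l^n}{2a}=u_{l+1}^n-u_l^n .
\end{array}\right.
\end{equation}
It has the Lax pair (\ref{lax}), in the sense of theorem \ref{Tlax}, with $\mu=-1$, $H=-K_l^n$ and $W=W_l^n$. On smooth functions it approximates the semi-discrete system (\ref{semi}) with truncation error $O(a^2)$ at fixed $b$, and the reduced Ostrovsky equation (\ref{RO}) with truncation error $O(a^2+b^2)$.
\end{theorem}
\begin{proof}
The second equation of (\ref{dRO2}) is the condition for $x_l^n$ in (\ref{du}) to exist. Given this, the first equation is ${\cal O}=0$ by (\ref{odd}). The Lax pair is a case of theorem \ref{Tlax}.

For the limits, substitute $x_l^n=x(2lb,2na)$ and keep the centre $((2l+1)b,2na)$ of the stencil fixed. The residual
\[
{\cal R}=\frac1{2b}\Bigl(\frac{\delta_l^{n+1}-2\delta_l^n+\delta_l^{n-1}}{4a^2}-F_l^n\Bigr)
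\]
is a smooth function of $(a,b)$. Changing the sign of $a$ exchanges $\delta_l^{n+1},d^n,v^n$ with $\delta_l^{n-1},d^{n-1},v^{n-1}$, so ${\cal R}$ is even in $a$. Changing the sign of $b$ reverses every $\delta$ and $d$ and fixes every $v$, so ${\cal R}$ is even in $b$. At $a=0$ we have $Y=2\delta_l(u_l+u_{l+1})$ and $V=2(u_l+u_{l+1})$, whence
\[
2b\,{\cal R}=\frac{d^2\delta_l}{ds^2}-\frac32\delta_l(u_l+u_{l+1})+\frac14\delta_l(\delta_l^2-4\beta).
\]
This is the residual of (\ref{semi}). Its value at $b=0$ gives ${\cal R}=x_{yss}-3x_sx_y+O(a^2+b^2)$. By (\ref{hodo}), the leading term is $x_y[\partial_x(\partial_t+u\partial_x)u-3u]$.
\end{proof}

\begin{remark}\rm
With denominators cleared, (\ref{dRO}) is of first degree in each of its six points. For bounded data, the coefficient of $x_{l+1}^{n+1}$ is $-2a+O(a^2)$. Given two time levels and one boundary value on the next level, that level is therefore found by a single rational sweep in $l$.
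\end{remark}

For the soliton solutions, let $\tau_l^n$ be the pfaffian (\ref{tau}) with
\begin{equation}\label{E}
\fl E_i=C_i\left(\frac{(1+bp_i)(1+bq_i)}{(1-bp_i)(1-bq_i)}\right)^l
\left(\frac{(p_i+a)(q_i+a)}{(p_i-a)(q_i-a)}\right)^n ,
\end{equation}
where the $C_i$ are constants.

\begin{theorem}\label{TROsol}
Equation (\ref{dRO}) has the $N$-soliton solution
\begin{equation}\label{solRO}
x_l^n=2lb-2\,\partial\ln\tau_l^n,
\end{equation}
with $\partial$ as in (\ref{shift}), under the reduction condition
\begin{equation}\label{curveRO}
\fl p_i^2-p_iq_i+q_i^2-b^2p_i^2q_i^2=\gamma(1-b^2p_iq_i),\qquad \gamma=\frac{a^2(3-a^2b^2)}{1+a^2b^2}.
\end{equation}
For each $\varrho_i\in(\gamma,b^{-2})$ this condition has a non-real solution with $q_i=\bar p_i$, $|p_i|^2=\varrho_i$ and ${\rm Re}\,p_i>0$. For such parameters and $C_i>0$, the solution is real and finite on the whole lattice.
\end{theorem}
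\begin{proof}
The first claim is theorem \ref{Tsol} for $X^{\rm II}$ with the parameters (\ref{parRO}). The interval is nonempty because $1-b^2\gamma=(1-a^2b^2)^2/\theta$. With $pq=\varrho$ in this interval, (\ref{curveRO}) gives
\[
\fl (p+q)^2=3\varrho+b^2\varrho^2+\gamma(1-b^2\varrho)>0,\qquad
(p-q)^2=-(\varrho-\gamma)(1-b^2\varrho)<0 .
\]
So $p$ and $q$ are non-real conjugates, and we may take $p+q>0$. Then $E_i>0$ and $B_{ij}=|[p_i,p_j][p_i,\bar p_j]|^2\ge0$, so $\tau_l^n\ge1$. Also $\partial\tau_l^n$ is real.
\end{proof}

As $a\to0$ with $s=2na$ fixed, the last factor of (\ref{E}) tends to $\exp[(p_i^{-1}+q_i^{-1})s]$, and $\partial$ becomes $\partial_s$. Condition (\ref{curveRO}), multiplied by $p_i+q_i$, tends to $p_i^3(1-b^2q_i^2)=-q_i^3(1-b^2p_i^2)$. Thus (\ref{solRO}) tends to the $N$-loop soliton of \cite{FMO15}, where $q_i$ is written $p_{2N+1-i}$. With $\omega_i=p_i^{-1}+q_i^{-1}$, the first two cases are as follows.

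\medskip\noindent{\bf One-soliton}
\[
x_l^n=2lb-\frac{2\omega_1E_1}{1+E_1}.
\]
{\bf Two-soliton}
\[
x_l^n=2lb-2\,\frac{\omega_1E_1+\omega_2E_2+(\omega_1+\omega_2)B_{12}E_1E_2}{1+E_1+E_2+B_{12}E_1E_2}.
\]

\begin{remark}\label{Rtwo}\rm
The construction also covers the two-component equation of \cite{FMO17two},
\[
(u_t+uu_x)_x=3u+c(1-\rho),\qquad \rho_t+(\rho u)_x=0 .
\]
Take $\beta=b^2+c$ in (\ref{parRO}). The right-hand side of (\ref{dRO}) is then replaced by $\nu=-\Lambda(b)$, and theorems \ref{Tsol} and \ref{Tlax} still provide the solitons and the Lax pair. The equation now reads ${\cal O}={\cal E}(\nu-1)/(\nu+1)$, where ${\cal E}=4+O(a^2)$ and
\[
\frac{\nu-1}{\nu+1}=\frac{2a^3bc}{(1-a^2b^2)^2+a^2c(1+a^2b^2)} .
\]
By (\ref{odd}), the limit $a\to0$ is (\ref{semi}) with $c(\delta_l-2b)$ added to the right-hand side of its first equation. For $c=1-b^2$ this is the semi-discrete system of \cite{FMO17two}. The further limit $b\to0$ is $x_{yss}=3x_sx_y+c(x_y-1)$, which is the two-component equation with $\rho=1/x_y$.
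\end{remark}

\subsection{Fully discrete analogues of equation (\ref{SW}) and the Tzitzeica equation}
We return to $\beta=b^2$ and eliminate $W$ from (\ref{C}). Put $\mu=-1$ and $H=-K$. The first equality at $l$ and the second at $l-1$ give two expressions for the same quantity $W_l^n$:
\begin{eqnarray}
(K_l^n-1)(W_l^n-1)=K_l^n(K_l^{n-1}-1)+1-1/K_l^{n+1},\label{W1}\\
(K_{l-1}^n-1)(W_l^n-1)=K_{l-1}^n(K_{l-1}^{n+1}-1)+1-1/K_{l-1}^{n-1}.\label{W2}
\end{eqnarray}

\begin{theorem}\label{TTz}
For $K_l^n\ne0,1$, equations (\ref{W1}) and (\ref{W2}) are consistent if and only if
\begin{equation}\label{dTz}
\fl \left\{\begin{array}{l}
\displaystyle (K_l^{n-1}-1)(K_{l-1}^n-1)-\Bigl(1-\frac1{K_{l-1}^{n-1}}\Bigr)\Bigl(1-\frac1{K_l^n}\Bigr)=A_l^n,\\[10pt]
K_{l-1}^nA_l^{n+1}=K_l^nA_l^n
\end{array}\right.
\end{equation}
holds for some field $A_l^n$. This system has the Lax pair (\ref{lax}) with $\mu=-1$, $H=-K$ and $W$ given by (\ref{W1}). Every solution of (\ref{dRO}) with $K_l^n\neq0,1$ and well-defined $W_l^n$ solves it through (\ref{KW}). For the $N$-soliton solution,
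\[
K_l^n=\frac{1+ab}{1-ab}\;\frac{\tau_{l+1}^n\tau_l^{n+1}}{\tau_l^n\tau_{l+1}^{n+1}} .
\]
\end{theorem}
\begin{proof}
Define $A_l^n$ by the first line of (\ref{dTz}), and call the right-hand sides of (\ref{W1}) and (\ref{W2}) $r_1$ and $r_2$. Expanding both sides shows that
\[
K_{l-1}^nA_l^{n+1}-K_l^nA_l^n=(K_l^n-1)r_2-(K_{l-1}^n-1)r_1 .
\]
This proves the equivalence. The remaining claims follow from lemma \ref{Lzc}, theorem \ref{Tlax} and (\ref{m12}).
\end{proof}

We now identify the limits of (\ref{dTz}). For a smooth mesh $x_l(s)$, (\ref{KW}) gives
\[
\ln K_l^n=2\artanh\frac{ad^n}{2+a^2v^n}=a\,\delta_l\bigl((2n+1)a\bigr)+O(a^3).
\]
Hence $K-1=a\delta(1+a\delta/2)+O(a^3)$ and $1-1/K=a\delta(1-a\delta/2)+O(a^3)$. With $\delta_l^\pm=\delta_l(s\pm a)$ and $s=2na$, we obtain
\begin{eqnarray*}
A_l^n&=&a^2(\delta_l^-\delta_{l-1}^+-\delta_{l-1}^-\delta_l^+)+a^3\delta_l\delta_{l-1}(\delta_l+\delta_{l-1})+O(a^4)\\
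&=&a^3\delta_l\delta_{l-1}(\delta_l+\delta_{l-1})\,m_l+O(a^4),
\end{eqnarray*}
where
\[
m_l=1-\frac2{\delta_l+\delta_{l-1}}\Bigl(\frac{u_{l+1}-u_l}{\delta_l}-\frac{u_l-u_{l-1}}{\delta_{l-1}}\Bigr).
\]
The second line of (\ref{dTz}) therefore tends to
\begin{equation}\label{semiSW}
\frac{d}{ds}\ln\bigl[\delta_l\delta_{l-1}(\delta_l+\delta_{l-1})m_l\bigr]=\frac12(\delta_l-\delta_{l-1}).
\end{equation}
This is the semi-discretization of (\ref{SW}) derived in \cite{FMO15}. (The term on the right is misprinted with the opposite sign in the arXiv version of that paper. The sign here is that of \cite{FMO17two}.)

As $b\to0$, (\ref{semiSW}) becomes $\partial_s(mx_y^3)=0$ with $m=1-u_{xx}$, which is (\ref{SW}) by (\ref{hodo}). For $h=x_y$ we have $u_{xx}=(\ln h)_{ys}/h$. Writing $mx_y^3=\alpha(y)$, we arrive at the Tzitzeica equation
\[
(\ln h)_{ys}=h-\frac{\alpha(y)}{h^2},
\]
in which a nonvanishing $\alpha$ can be set equal to $1$ by changing $y$. So (\ref{dTz}) is a full discretization of both (\ref{SW}) and the Tzitzeica equation.

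\begin{remark}\rm
The discrete Tzitzeica system of Bobenko and Schief \cite{BS} has two auxiliary fields, and Adler's equation \cite{Adler11} has none. System (\ref{dTz}) has one, and we have not found it in the literature.
\end{remark}

\section{Integrable full discretization of the DP equation (\ref{DPeq})}
By (\ref{hodo}), the DP equation says $\partial_s(mx_y^3)=0$. For $m>0$ we can choose the label $y$ so that
\begin{equation}\label{DPlag}
x_y^3\,(u-u_{xx})=1,\qquad u=x_s .
\end{equation}
Conversely, every solution of (\ref{DPlag}) gives a solution of (\ref{DPeq}). Equation (\ref{DPlag}) is of second order in $y$ and first order in $s$. We therefore take $j=l$ and let the hat be the shift of $n$. For $0<a,b<1$, choose
\begin{equation}\label{parDP}
k_1=\frac1a,\qquad k_2=b,\qquad k_3=-\frac{2b}{1+b^2},\qquad \zeta=1 .
\end{equation}
Then $\Lambda(1)=1$, so $\sigma$ is the identity for $X^{\rm I}$. The other constants are $\gamma=1$ and
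\begin{equation}\label{muDP}
\beta=\frac{b^2(3-b^2)}{1+b^2},\qquad
\mu=\Bigl(\frac{1+ab}{1-ab}\Bigr)^2\frac{1+b^2-2ab}{1+b^2+2ab}.
\end{equation}
Put $X=(-1)^n\exp(x_l^n)$ and use $e^\xi+e^\eta=2e^{(\xi+\eta)/2}\cosh\frac12(\xi-\eta)$. The exponential prefactors cancel in (\ref{six}), which becomes
\begin{equation}\label{dDP}
\fl \frac{\cosh\frac12(x_{l-1}^{n+1}-x_{l+1}^n)\,\cosh\frac12(x_{l+1}^{n+1}-x_l^n)\,\cosh\frac12(x_l^{n+1}-x_{l-1}^n)}
{\cosh\frac12(x_{l+1}^{n+1}-x_{l-1}^n)\,\cosh\frac12(x_l^{n+1}-x_{l+1}^n)\,\cosh\frac12(x_{l-1}^{n+1}-x_l^n)}=\mu .
\end{equation}

\begin{theorem}\label{TDP}
Equation (\ref{dDP}), with $\mu$ from (\ref{muDP}), has the Lax pair (\ref{lax}), in the sense of theorem \ref{Tlax}, with
\[
\fl H_l^n=\frac{\exp(x_{l+1}^{n+1})+\exp(x_l^n)}{\exp(x_l^{n+1})+\exp(x_{l+1}^n)},\qquad
W_l^n=-\frac{\exp(x_{l+2}^n)-\exp(x_{l-1}^n)}{\exp(x_{l+1}^n)-\exp(x_l^n)} .
\]
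As $a\to0$ it tends to the semi-discrete equation
\begin{eqnarray}
\fl (u_{l+1}+u_l)\tanh\frac{\delta_l}2+(u_l+u_{l-1})\tanh\frac{\delta_{l-1}}2\nonumber\\
-(u_{l+1}+u_{l-1})\tanh\frac{\delta_l+\delta_{l-1}}2=\frac{4b^3}{1+b^2},\qquad u_l=\frac{dx_l}{ds}.\label{sDP}
\end{eqnarray}
On smooth functions with $x_y\ne0$, it approximates the DP equation in the form (\ref{DPlag}) with truncation error $O(a^2+b^2)$.
\end{theorem}
\begin{proof}
The Lax pair is again a case of theorem \ref{Tlax}. Let $u_l^n$ be as in (\ref{du}), put $\bar x_l=(x_l^n+x_l^{n+1})/2$, and define
\[
\fl \Omega_{l,l'}=\ln\frac{\cosh\frac12(x_l^{n+1}-x_{l'}^n)}{\cosh\frac12(x_{l'}^{n+1}-x_l^n)}
=2\artanh\Bigl(\tanh\frac{\bar x_l-\bar x_{l'}}2\,\tanh\frac{a(u_l^n+u_{l'}^n)}2\Bigr).
\]
Equation (\ref{dDP}) is $\Phi=\ln\mu$, where $\Phi=\Omega_{l+1,l}+\Omega_{l,l-1}-\Omega_{l+1,l-1}$. On the right,
\[
\ln\mu=4\artanh(ab)-2\artanh\frac{2ab}{1+b^2}=\frac{4ab^3}{1+b^2}+O(a^3b^3).
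\]
Dividing by $a$ and letting $a\to0$ gives (\ref{sDP}).

Now substitute a smooth function $x(y,s)$ and keep the centre $(2lb,(2n+1)a)$ fixed. Then $\Phi$ is smooth in $(a,b)$. It is odd in $a$ by the second formula for $\Omega$, and odd in $b$ because $\Omega_{l,l'}=-\Omega_{l',l}$. Its terms of first order in $b$ cancel. Hence $\Phi=ab^3(C+O(a^2+b^2))$, and $Cb^3$ is the leading term of the left-hand side of (\ref{sDP}).

To find $C$, use $\tanh(\delta/2)=\delta/2-\delta^3/24+O(\delta^5)$. The linear terms contribute
\[
\fl -\frac12\delta_l\delta_{l-1}\Bigl(\frac{u_{l+1}-u_l}{\delta_l}-\frac{u_l-u_{l-1}}{\delta_{l-1}}\Bigr)
=-\frac14\delta_l\delta_{l-1}(\delta_l+\delta_{l-1})u_{xx}+O(b^4).
\]
The cubic terms contribute
\[
\fl \frac{u}{12}\bigl[(\delta_l+\delta_{l-1})^3-\delta_l^3-\delta_{l-1}^3\bigr]+O(b^4)
=\frac14\delta_l\delta_{l-1}(\delta_l+\delta_{l-1})u+O(b^4).
\]
Since $\delta_l$ and $\delta_{l-1}$ equal $2bx_y+O(b^2)$, we get $C=4x_y^3(u-u_{xx})$. Therefore
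\[
\frac{\Phi-\ln\mu}{4ab^3}=x_y^3(u-u_{xx})-1+O(a^2+b^2),
\]
which is the last claim.
\end{proof}

\begin{remark}\rm
A time step of (\ref{dDP}) is implicit, as is the inversion of $1-\partial_x^2$ in (\ref{DPeq}). Let $x_l^n$ be increasing in $l$, with $\delta_l^n$ periodic of period at least three. For $a=0$ we have $\mu=1$, and $x^{n+1}=x^n$ is a solution. At this solution, row $l$ of the Jacobian of $2\Phi$ with respect to $x^{n+1}$ has the nonzero entries
\[
t_{l-1}-\bar t,\qquad t_{l-1}+t_l,\qquad t_l-\bar t,
\]
where $t_l=\tanh(\delta_l/2)$ and $\bar t=\tanh((\delta_l+\delta_{l-1})/2)$. Since $\max(t_{l-1},t_l)<\bar t<t_{l-1}+t_l$, this matrix is strictly diagonally dominant. By the implicit function theorem, for small $a$ there is a unique solution $x^{n+1}$ near $x^n$ with $x^{n+1}-x^n$ periodic, and it is increasing.
\end{remark}

For the solitons, let $\tau_l^n$ be given by (\ref{tau}) and (\ref{E}) as before. Let $\tilde\tau_l^n=T_{-1}\tau_l^n$, which is obtained by multiplying each $E_i$ by
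\[
\chi_i=\frac{(1-p_i)(1-q_i)}{(1+p_i)(1+q_i)} .
\]

\begin{theorem}\label{TDPsol}
Equation (\ref{dDP}) has the $N$-soliton solution
\begin{equation}\label{solDP}
x_l^n=l\ln\frac{1+b}{1-b}+n\ln\frac{1+a}{1-a}+\ln\frac{\tilde\tau_l^n}{\tau_l^n}
\end{equation}
under the reduction condition
\begin{equation}\label{curveDP}
p_i^2-p_iq_i+q_i^2=1+\frac{b^2(3-b^2)}{1+b^2}\,p_iq_i(p_iq_i-1).
\end{equation}
Fix distinct $p_i\in(1/\sqrt3,1)$ and $C_i>0$. For all small $a$ and $b$, this condition has solutions $q_i\in(-1/\sqrt3,0)$ for which (\ref{solDP}) is real and finite on the whole lattice.
\end{theorem}
\begin{proof}
With the parameters (\ref{parDP}), the function $X^{\rm I}$ equals $(-1)^n\exp(x_l^n)$, and (\ref{curve}) is (\ref{curveDP}). So the first claim is theorem \ref{Tsol}.

At $b=0$, (\ref{curveDP}) has the simple root $q=\frac12(p-\sqrt{4-3p^2})$. This root increases from $-1/\sqrt3$ to $0$ as $p$ runs over $(1/\sqrt3,1)$. For $i\ne j$, each of the four products
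\begin{eqnarray*}
(p_i-p_j)(q_i-q_j),\qquad &(p_i+q_j)(q_i+p_j),\\
-(p_i+p_j)(q_i+q_j),\qquad &-(p_i-q_j)(q_i-p_j)
\end{eqnarray*}
is then positive, so $B_{ij}>0$. Also $\chi_i>0$. These inequalities persist for small $b$, and $E_i>0$ once $a<\min_i|q_i|$. Hence $\tau_l^n\ge1$ and $\tilde\tau_l^n\ge1$.
\end{proof}

As $a,b\to0$, (\ref{solDP}) tends to $x=y+s+\ln(\tilde\tau/\tau)$, with
\[
\fl E_i=C_i\exp\Bigl[\kappa_i\Bigl(y-\frac{3s}{1-\kappa_i^2}\Bigr)\Bigr],\qquad
\kappa_i=p_i+q_i\in(0,1),\qquad p_i^2-p_iq_i+q_i^2=1 .
\]
This is the parametric $N$-soliton solution of the DP equation on the background $u=1$; compare \cite{Matsuno,FMO13}.

\section{Conclusion and further topics}
One six-point equation gives integrable full discretizations of both the reduced Ostrovsky equation and the DP equation. The three-point direction of the stencil is time in the first case and space in the second. Each discretization has a Lax pair, pfaffian $N$-soliton solutions and second-order truncation error. The first also yields a discrete Tzitzeica system, extends to the two-component equation, and contains the semi-discrete systems of \cite{FMO15,FMO17two} as limits. This answers the three questions on integrable discretization raised at the end of \cite{FMO15}.

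Several matters remain open. Our error estimates concern truncation error and soliton solutions. We have not proved stability or convergence for general data, and we have made no numerical tests. The time step of (\ref{dDP}) is shown to be solvable only locally. We have not determined how the semi-discrete equation (\ref{sDP}) is related to that of \cite{FMO17DP}, nor worked out the precise correspondence between (\ref{six}) and the B\"acklund transformations of \cite{AP14}. It would also be of interest to find the peakon limit of (\ref{dDP}).

\end{document}
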